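\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\bf\Large A short construction of positive solutions with a complex behavior
for superlinear indefinite ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Barutello, Boscaggin and Verzini on the equation
\[
\ddot u+(a^+(t)-\mu a^-(t))u^3=0,
\]
with $a$ periodic and sign-changing and $\mu$ large. The theorem provides positive solutions on the real
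line which, on each interval of positivity of $a$, are close either to zero or to a Dirichlet ground state,
in a prescribed order. We show that the shooting function changes sign at every ground state, degenerate or
not, and we then match all the Cauchy data by one application of a fixed point theorem. The original bound on
the number of consecutive small intervals is not needed, and the limiting ground states can be prescribed.
\end{abstract}

\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 34B18, 34C25, 34C28}

\section{Introduction}

This paper is concerned with bounded \emph{positive} solutions of the superlinear indefinite equation
\begin{equation}\label{eq}
\ddot u+(a^+(t)-\mu a^-(t))u^3=0,\qquad t\in\RR,
\end{equation}
where $a\in L^\infty(\RR)$ is $T$-periodic and changes sign, $a^\pm=\max(\pm a,0)$, and $\mu>0$ is a parameter.

When $\mu$ is large, positive solutions are pushed towards zero where $a$ is negative, and the intervals of
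positivity become almost independent of each other. For the Dirichlet problem, Gaudenzi, Habets and Zanolin
\cite{GHZ03,GHZ04} turned this mechanism into multiplicity results by shooting; variational counterparts for
elliptic PDEs are in \cite{BGH,GG}. On the real line, Barutello, Boscaggin and Verzini \cite{BBV} obtained
solutions coded by sequences of two symbols with strings of zeroes of bounded length. Our purpose is to give
a short proof of their result. We begin with an informal version, leaving the precise hypotheses and the
complete statement to Section \ref{sec:main}.

\begin{theorem}\label{th:intro}
Suppose that intervals of positivity $I_i^+$ and of negativity $I_i^-$ of $a$, $i\in\ZZ$, alternate, with
finitely many of them in a period. There is $\mu^*>0$ such that, for $\mu>\mu^*$, every nonzero sequence
$\cL\in\{0,1\}^\ZZ$ is realized by a positive solution $u\in W^{2,\infty}(\RR)$ of \eqref{eq}: this solution
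is ``large'' on the intervals $I_i^+$ with $\cL_i=1$ and ``small'' elsewhere. Periodic sequences are realized
by periodic solutions.
\end{theorem}

The result of \cite{BBV} also identifies the shape of the large bumps. Following \cite{MN,Neh}, set
\[
\mathcal N_i=\Big\{v\in H^1_0(I_i^+)\setminus\{0\}:\ \int_{I_i^+}\dot v^2=\int_{I_i^+}av^4\Big\},
\qquad c_i=\inf_{v\in\mathcal N_i}\frac14\int_{I_i^+}\dot v^2 .
\]
Let $\cK_i$ be the set of minimizers, or \emph{ground states}, and $\cK_i^+$ the subset of the nonnegative
ones. The limit profiles associated with $\cL$ form the set
\[
\cK_\cL=\big\{\bar u\in W^{1,\infty}(\RR):\ \bar u|_{I_i^+}\in\cK_i^+\text{ if }\cL_i=1,\quad
\bar u\equiv0\text{ elsewhere}\big\}.
\]

\begin{theorem}\label{th:conv}
Given any $\bar u\in\cK_\cL$, the solutions $u_\mu$, $\mu>\mu^*$, of Theorem \ref{th:intro} can be chosen to
be bounded in $C^{0,1}(\RR)$ by a constant depending only on $a$, and such that, as $\mu\to+\infty$,
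\[
u_\mu\to\bar u\qquad\text{in }C^{0,\alpha}(\RR)\text{ for all }\alpha<1,\text{ and in }H^1_{\rm loc}(\RR).
\]
Moreover, $u_\mu\to\bar u$ in $W^{2,\infty}$ on each $I_i^+$ and on compact subintervals of the interior of
each $I_i^-$.
\end{theorem}

The proof in \cite{BBV} minimizes the action on a Nehari-type constraint over many periods. It requires an
abstract theorem on natural constraints, a delicate construction of local variations at the boundary of the
constraint, and a limit in the period. The closest alternative we know is due to Feltrin and Zanolin
\cite{FZ} (see also \cite{Fel}). They obtain solutions as in Theorem \ref{th:intro}, for much more general
nonlinearities and with no restriction on the strings of zeroes, from a priori bounds, coincidence degree on
unbounded sets, a combinatorial induction, and again a limit in the period. Their degree is computed on sets
defined by the size of $\max_{I_i^+}|u|$. It therefore does not single out the ground states among the
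positive Dirichlet solutions on $I_i^+$, of which there can be several \cite{MN}.

Our proof uses a computation on $I_i^+$, a convexity estimate on $I_i^-$, and a fixed point of an explicit
self-map of a cube. The main point is the first one, Lemma \ref{lem:odd}: the initial slope of a ground state
is a zero of \emph{odd} order of the shooting function. After this, minimality plays no role in the
construction, and neither a priori bounds nor a limit in the period are needed.

Several ingredients have precedents, although none of the following results is used. Lemma \ref{lem:odd} is
an elementary relative of Hofer's theorem on the index of a mountain pass point \cite{Hof}. Analyticity is
used to isolate positive solutions of a related Dirichlet problem in \cite[Lemma 2.3]{Sam}, and shooting is
used for nondegeneracy and exact multiplicity in \cite{FT}. The estimates on $I_i^-$ are variants of
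\cite[Lemmas 3.3 and 3.4]{BBV}. The fixed point map comes from the usual derivation of the
Poincar\'e--Miranda theorem from Brouwer's, and the underlying geometry is that of covering relations
\cite{ZG} and of stretching along paths \cite{PZ}.

\section{Main result and strategy of the proof}\label{sec:main}

Throughout, $a\in L^\infty(\RR)$ is $T$-periodic and satisfies the following condition.
\begin{itemize}
\item[(A)] There are $n\ge1$ and points $\sigma_i<\tau_i<\sigma_{i+1}$, $i\in\ZZ$, with
$\sigma_{i+n}=\sigma_i+T$ and $\tau_{i+n}=\tau_i+T$, such that
\[
a\ge0,\ a\not\equiv0\ \text{ on }I_i^+=[\sigma_i,\tau_i],\qquad
a\le0,\ a\not\equiv0\ \text{ on }I_i^-=[\tau_i,\sigma_{i+1}].
\]
\end{itemize}
As in \cite{BBV}, if $a$ vanishes on an initial or final piece of $I_i^-$, that piece is assigned to the
adjacent interval of positivity. Thus
\begin{equation}\label{ends}
\int_{\tau_i}^{\tau_i+d}a^->0,\qquad\int_{\sigma_{i+1}-d}^{\sigma_{i+1}}a^->0
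\qquad\text{for }0<d\le|I_i^-|.
\end{equation}
We use the norm $\|v\|_{W^{2,\infty}}=\|v\|_\infty+\|\dot v\|_\infty+\|\ddot v\|_\infty$ and the constants
\[
\ell=\max_i|I_i^+|,\qquad r=\big(32\|a^+\|_\infty\ell^3\big)^{-1/2},\qquad
\rho=1+\max_i\,(4c_i)^{3/4}\|a\|_{L^1(I_i^+)}^{1/4}.
\]

\begin{theorem}\label{th:main}
There is $\mu^*>0$, depending only on $a$, such that for all $\mu>\mu^*$, all nonzero $\cL\in\{0,1\}^\ZZ$ and
all $\bar u\in\cK_\cL$, equation \eqref{eq} has a positive solution $u\in W^{2,\infty}(\RR)$ with
$\|\dot u\|_{L^\infty(\RR)}\le\rho$ and
\begin{equation}\label{code}
\int_{I_i^+}\dot u^2<r^2\ \text{ if }\cL_i=0,\qquad\int_{I_i^+}\dot u^2>r^2\ \text{ if }\cL_i=1 .
\end{equation}
For each $\eps>0$ there is $\mu^*(\eps)\ge\mu^*$, independent of $\cL$ and $\bar u$ and tending to $+\infty$
as $\eps\to0^+$, such that for $\mu>\mu^*(\eps)$ this solution satisfies, for all $i\in\ZZ$,
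\begin{itemize}
\item[{\rm(P1)}] $\|u\|_{L^\infty(I_i^-)}+\int_{I_i^-}\dot u^2\le\eps$;
\item[{\rm(P2)}] $\|u\|_{W^{2,\infty}(I_i^+)}\le\eps$ if $\cL_i=0$;
\item[{\rm(P3)}] ${\rm dist}_{W^{2,\infty}}(u|_{I_i^+},\cK_i)\le\|u-\bar u\|_{W^{2,\infty}(I_i^+)}\le\eps$
if $\cL_i=1$.
\end{itemize}
If $\bar u$ is $mT$-periodic for an integer $m\ge1$, then so is $u$.
\end{theorem}

The sets $\cK_i^+$ are nonempty (see below), so $\cK_\cL$ is nonempty, and it has an $mT$-periodic element
whenever $\cL$ is $mn$-periodic. Hence the case $n=1$ contains \cite[Theorem 2.1]{BBV}, with the same $r$ and
a simpler explicit $\rho$. All the assertions will follow by convexity from the next statement.

\begin{proposition}\label{prop}
For each $\eps>0$ there is $\widehat\mu>0$ such that, for all $\mu>\widehat\mu$, all nonzero $\cL$ and all
$\bar u\in\cK_\cL$, equation \eqref{eq} has a positive solution $u$ on $\RR$ with
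\begin{equation}\label{close}
\|u-\bar u\|_{W^{2,\infty}(I_i^+)}\le\eps\qquad\text{for all }i\in\ZZ .
\end{equation}
If $\bar u$ is $mT$-periodic, then so is $u$.
\end{proposition}

To prove it we write $[\xi]_b=\max(-b,\min(\xi,b))$ and work with the modified equation
\begin{equation}\label{mod}
\ddot u+a^+(t)(u^+)^3-\mu a^-(t)[u^3]_1=0 .
\end{equation}
Its nonlinearity is locally Lipschitz, so Cauchy problems have unique solutions, depending continuously on
the data. These solutions are global: on $I_i^-$ the nonlinearity is bounded, while on $I_i^+$ a solution is
concave, hence bounded above, so that $\ddot u$ is again bounded.

The unknowns will be the Cauchy data at the points $\sigma_i$. In Section \ref{sec:tech} we confine them to
small rectangles, two opposite sides of which produce large slopes of opposite signs at $\sigma_{i+1}$. In
Section \ref{sec:fix} we deduce that the data can be chosen so that consecutive arcs join in a $C^1$ way.
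Section \ref{sec:end} completes the proofs of the theorems.

\section{Some technical results}\label{sec:tech}

\subsection{Shooting near a ground state}

In this subsection we fix $i$, translate $I_i^+$ to $[0,\tau]$ and drop the index. Integrals without limits
are over $[0,\tau]$.

We first recall some classical facts. For $v\in H_0^1(0,\tau)$ with $\int av^4>0$ let
\[
Q(v)=\Big(\int\dot v^2\Big)^2\Big/\int av^4 .
\]
This quotient is homogeneous of degree zero and equals $\int\dot v^2$ on $\mathcal N$, which contains a
multiple of each such $v$. Hence $\inf Q=4c$, and the infimum is attained because $H_0^1$ embeds compactly
in $C[0,\tau]$. Each $w\in\cK$ solves the Euler--Lagrange equation $\ddot w+aw^3=0$, and $|w|\in\cK$, so
$\cK^+\ne\emptyset$. Each $w\in\cK^+$ is concave, hence positive in $(0,\tau)$ with
$\dot w(0)>0>\dot w(\tau)$. From $\|w\|_\infty^2\le4c\ell$ we get
$4c=\int aw^4\le\|a^+\|_\infty\ell^3(4c)^2$. Together with H\"older's inequality, this gives
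\begin{equation}\label{bounds}
\int\dot w^2\ge32r^2,\qquad\|\dot w\|_\infty\le\int aw^3\le\rho-1\qquad\text{for }w\in\cK^+ .
\end{equation}

Let $u_s$ be the solution of
\[
\ddot u+a(t)u^3=0,\qquad u(0)=0,\quad\dot u(0)=s,
\]
and let $D$ be the open set of those $s\in\RR$ for which $u_s$ exists on $[0,\tau]$. The map
$s\mapsto u_s\in C^1[0,\tau]$ is real analytic on $D$. This follows from the analytic implicit function
theorem, since the equation
\begin{equation}\label{volterra}
u(t)-st+\int_0^t(t-\xi)a(\xi)u(\xi)^3\,d\xi=0
\end{equation}
is polynomial in $(s,u)$, and its linearization in $u$, the identity plus a Volterra operator, is invertible.

\begin{lemma}\label{lem:odd}
If $w\in\cK^+$, then $s_0=\dot w(0)$ is a zero of finite odd order of the function $\phi(s)=u_s(\tau)$.
\end{lemma}

\begin{proof}
Put $\psi(s)=\dot u_s(\tau)$ and $B(s)=\int au_s^4$, so that $B(s_0)=4c$. Multiplying the equation by $u_s$
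and by $t$, and integrating, we find
\begin{equation}\label{parts}
\int\dot u_s^2=B+\phi\psi,\qquad\int t\,au_s^3=\phi-\tau\psi .
\end{equation}
The function $z=\partial_su_s$ solves $\ddot z+3au_s^2z=0$ with $z(0)=0$, $\dot z(0)=1$. Therefore
$\frac{d}{dt}(\dot u_sz-u_s\dot z)=2au_s^3z$, and integration gives $B'=2(\psi\phi'-\phi\psi')$, that is,
\begin{equation}\label{key}
(B-2\phi\psi)'=-4\phi\psi' .
\end{equation}

\emph{The order is finite.} Otherwise $\phi\equiv0$ on the component $D_0$ of $D$ containing $s_0$. Then
\eqref{key} and \eqref{parts} give $\int\dot u_s^2=4c$ for all $s\in D_0$, so these solutions are precompact
in $C[0,\tau]$. Passing to the limit in \eqref{volterra}, a finite endpoint of $D_0$ would belong to $D$.
Thus $D_0=\RR$, which is absurd because $u_0\equiv0$.

\emph{The order is odd.} For $s$ near $s_0$ we evaluate $Q$ at $v_s(t)=u_s(t)-\phi(s)t/\tau$, which belongs
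to $H_0^1(0,\tau)$. By \eqref{parts},
\begin{align*}
\int\dot v_s^2&=\int\dot u_s^2-\frac{\phi^2}{\tau}=B+\phi\psi+O(\phi^2),\\
\int av_s^4&=B-\frac{4\phi}{\tau}\int t\,au_s^3+O(\phi^2)=B+4\phi\psi+O(\phi^2).
\end{align*}
Hence $Q(v_s)=B-2\phi\psi+O(\phi^2)$, and \eqref{key} yields
\begin{equation}\label{ineq}
0\le Q(v_s)-4c=-4\int_{s_0}^s\phi\psi'+O(\phi(s)^2).
\end{equation}
Suppose that $\phi(s)\sim\gamma(s-s_0)^\nu$ with $\gamma\ne0$ and $\nu\ge2$ even. At $s=s_0$ we then have
$z(\tau)=\phi'(s_0)=0$. Since $z\not\equiv0$, it follows that $\psi'(s_0)=\dot z(\tau)\ne0$. As
$2\nu\ge\nu+2$, the right-hand side of \eqref{ineq} equals
\[
-\frac{4\gamma\psi'(s_0)}{\nu+1}(s-s_0)^{\nu+1}+O(|s-s_0|^{\nu+2}).
\]
This is negative on one side of $s_0$, a contradiction.
\end{proof}

In particular, \emph{$\cK^+$ is finite}. Indeed, it is bounded in $W^{2,\infty}$ and closed in $C^1$, hence
compact in $C^1$, and by the lemma its points are isolated.

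\begin{lemma}\label{lem:plus}
For each $\eps>0$ there are $\delta,\eta\in(0,1)$, independent of $\mu$, with the following property. For
every $i$ and every $w\in\cK_i^+\cup\{0\}$ there is a sign $\theta(w)\in\{-1,1\}$, invariant under
translation by $T$, such that the solution $U$ of \eqref{mod} with
\begin{equation}\label{data}
U(\sigma_i)=x,\qquad\dot U(\sigma_i)=\dot w(\sigma_i)+\theta(w)y
\end{equation}
satisfies, whenever $|x|\le\eta$ and $|y|\le\delta$,
\begin{itemize}
\item[{\rm(i)}] $\|U-w\|_{W^{2,\infty}(I_i^+)}\le\eps$;
\item[{\rm(ii)}] $\pm U(\tau_i)\ge\eta$ if $y=\pm\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
On $I_i^+=[0,\tau]$ the function $U$ does not depend on $\mu$, depends continuously on $(x,y)$ in the
$W^{2,\infty}$ norm, and equals $w$ when $x=y=0$. We claim that, for a suitable $\theta$,
\begin{equation}\label{sign}
y\,U(\tau)>0\qquad\text{if }x=0\text{ and }y\ne0\text{ is small}.
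\end{equation}
If $w=0$, take $\theta=1$: the linearized equation is $\ddot z=0$, so $U(\tau)=\tau y+o(y)$.

If $w\in\cK^+$, put $s=\dot w(0)+\theta y$ and use Lemma \ref{lem:odd} to choose $\theta$ so that $\phi(s)$
has the sign of $y$. For small $y$ the function $u_s$ is $C^1$-close to $w$, so there is $t^*\in(0,\tau)$
with $u_s>0$ on $(0,t^*]$ and $\dot u_s<0$ on $[t^*,\tau]$. If $\phi(s)>0$, then $u_s\ge0$, so $U=u_s$ and
$U(\tau)>0$. If $\phi(s)<0$, then $U$ follows $u_s$ up to its zero in $(t^*,\tau)$ and is afterwards affine
with negative slope, so $U(\tau)<0$. This proves \eqref{sign}.

Up to translation there are finitely many pairs $(i,w)$. We can thus fix $\delta$ such that, for all of them,
(i) holds for $|x|,|y|\le\delta$ and \eqref{sign} holds for $y=\pm\delta$. By continuity in $x$, (ii) holds
for any sufficiently small $\eta\le\delta$.
\end{proof}

\subsection{An estimate on the intervals of negativity}

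\begin{lemma}\label{lem:minus}
For each $\eta\in(0,1)$ there is $\widehat\mu>0$ such that, for all $\mu>\widehat\mu$ and $i\in\ZZ$, every
solution $U$ of \eqref{mod} with $|\dot U(\tau_i)|\le\rho$ satisfies:
\begin{itemize}
\item[{\rm(i)}] if $\pm U(\tau_i)\ge\eta$, then $\pm\dot U(\sigma_{i+1})>\rho$;
\item[{\rm(ii)}] if $|\dot U(\sigma_{i+1})|\le\rho$, then $|U(\sigma_{i+1})|<\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $d>0$ smaller than $\eta/(2\rho)$ and than all the lengths $|I_i^-|$. Let $A>0$ be the least of the
integrals in \eqref{ends}, over all $i$, and set $\widehat\mu=16\rho/(A\eta^3)$.

On $I_i^-$ equation \eqref{mod} is odd, so in (i) we may assume $U(\tau_i)\ge\eta$. As long as $U$ is
positive it is convex, and lies above the line $\eta-\rho(t-\tau_i)$. Hence $U\ge\eta/2$ on
$[\tau_i,\tau_i+d]$, and
\[
\dot U(\tau_i+d)\ge-\rho+\mu A\eta^3/8>\rho .
\]
From there up to $\sigma_{i+1}$ the solution remains positive, increasing and convex, which proves (i). The
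same argument with time reversed shows that $|\dot U(\sigma_{i+1})|\le\rho$ and $|U(\sigma_{i+1})|\ge\eta$
would force $|\dot U(\tau_i)|>\rho$. This proves (ii).
\end{proof}

\section{Construction of a fixed point and proof of Proposition \ref{prop}}\label{sec:fix}

We use the Schauder--Tychonoff theorem \cite{Tyc}: \emph{a continuous self-map of a nonempty compact convex
subset of a Hausdorff locally convex space has a fixed point}.

We may assume that $\eps<1$ and that $\eps<\max w$ for all $w\in\cK_i^+$ and all $i$. Take $\delta,\eta$ from
Lemma \ref{lem:plus} and then $\widehat\mu$ from Lemma \ref{lem:minus}; these numbers depend only on $a$ and
$\eps$. Let $\mu>\widehat\mu$ and $\bar u\in\cK_\cL$, with $\cL\ne0$.

\smallbreak\noindent
\emph{\underline{Step 1}. The fixed point.} The cube
\[
\mathcal C=\big([-\eta,\eta]\times[-\delta,\delta]\big)^\ZZ
\]
is compact and convex in $(\RR^2)^\ZZ$ with the product topology. Given $(x_i,y_i)_{i\in\ZZ}\in\mathcal C$,
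let $U_i$ be the solution of \eqref{mod}, \eqref{data} with $w=\bar u|_{I_i^+}$ and $(x,y)=(x_i,y_i)$. By
Lemma \ref{lem:plus}(i) and \eqref{bounds},
\begin{equation}\label{slope}
|\dot U_i|\le\rho\quad\text{on }I_i^+ .
\end{equation}
Let $\Delta_i=\dot U_i(\sigma_{i+1})-\dot U_{i+1}(\sigma_{i+1})$ be the mismatch of the slopes at
$\sigma_{i+1}$. Define $F:\mathcal C\to\mathcal C$, $(x_i,y_i)_i\mapsto(\tilde x_i,\tilde y_i)_i$, by
\[
\tilde x_{i+1}=[U_i(\sigma_{i+1})]_\eta,\qquad\tilde y_i=[y_i-\Delta_i]_\delta .
\]
Each component of $F$ is a continuous function of finitely many coordinates. Hence $F$ is continuous and has
a fixed point. If $\bar u$ is $mT$-periodic, with $m$ minimal, then $F$ preserves the finite-dimensional cube
of $mn$-periodic sequences, and we take the fixed point there.

\smallbreak\noindent
\emph{\underline{Step 2}. At the fixed point the arcs match.} Suppose that $y_i=\delta$. Then
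$U_i(\tau_i)\ge\eta$ by Lemma \ref{lem:plus}(ii), so Lemma \ref{lem:minus}(i) and \eqref{slope} give
\[
\dot U_i(\sigma_{i+1})>\rho\ge\dot U_{i+1}(\sigma_{i+1}).
\]
Thus $\Delta_i>0$ and $\tilde y_i<\delta=y_i$, a contradiction. The value $y_i=-\delta$ is excluded in the
same way. Therefore $|y_i|<\delta$, and $y_i=[y_i-\Delta_i]_\delta$ forces $\Delta_i=0$.

In particular $|\dot U_i(\sigma_{i+1})|\le\rho$, so $|U_i(\sigma_{i+1})|<\eta$ by Lemma \ref{lem:minus}(ii).
Consequently $U_i(\sigma_{i+1})=x_{i+1}=U_{i+1}(\sigma_{i+1})$. All the $U_i$ are thus one and the same
solution $u$ of \eqref{mod}. It satisfies \eqref{close} by Lemma \ref{lem:plus}(i), and it is $mT$-periodic
if the fixed point is $mn$-periodic.

\smallbreak\noindent
\emph{\underline{Step 3}. The function $u$ is positive and solves \eqref{eq}.} Since $\cL\ne0$,
\eqref{close} and the choice of $\eps$ show that $u$ is positive somewhere. So, if $\{u<0\}$ had a component
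$J$, then $J$ would have a finite endpoint, where $u=0$. By \eqref{mod}, $u$ is concave on $J$. A negative
concave function cannot vanish at both ends of an interval, so $J$ would be a half-line, along which
$u\to-\infty$. This contradicts $|u(\sigma_i)|\le\eta$. Hence $u\ge0$, and $u>0$ by uniqueness for the Cauchy
problem.

Finally, $u$ is convex on $I_i^-$ and, by \eqref{close}, at most $\eps$ at its endpoints. Thus $0<u<1$ on
$I_i^-$, both truncations in \eqref{mod} are inactive, and $u$ solves \eqref{eq}. \qed

\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:intro}]
Take $\eps_j\downarrow0$ with $\eps_1<\min(1,r/\sqrt\ell)$, and a strictly increasing sequence
$\mu_j\to+\infty$ such that $\mu_j$ exceeds the threshold given by Proposition \ref{prop} for $\eps_j$. Set
$\mu^*=\mu_1$. For $\mu_j<\mu\le\mu_{j+1}$, put $e_\mu=\eps_j$ and let $u=u_\mu$ be the solution provided by
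the proposition with $\eps=e_\mu$. Note that $e_\mu\to0$ as $\mu\to+\infty$.

On $I_i^+$, \eqref{close} and \eqref{bounds} give $|\dot u|\le\rho$. Moreover, the $L^2(I_i^+)$ norms of
$\dot u$ and $\dot{\bar u}$ differ by at most $e_\mu\sqrt\ell<r$. The latter norm is $0$ if $\cL_i=0$ and at
least $\sqrt{32}\,r$ if $\cL_i=1$. This proves \eqref{code}.

On $I_i^-$ the solution is positive and convex, and at both endpoints $u\le e_\mu$ and $|\dot u|\le\rho$.
Hence, on $I_i^-$,
\begin{equation}\label{neg}
0<u\le e_\mu,\qquad|\dot u|\le\rho,\qquad
\int_{I_i^-}\dot u^2\le u\dot u\Big|_{\tau_i}^{\sigma_{i+1}}\le2\rho e_\mu .
\end{equation}
So $u$ is bounded, $\|\dot u\|_{L^\infty(\RR)}\le\rho$, and $u\in W^{2,\infty}(\RR)$ by \eqref{eq}.
Properties (P1)--(P3) follow from \eqref{neg} and \eqref{close} if we set $\mu^*(\eps)=\mu_j$, where $j$ is
the first index with $(1+2\rho)\eps_j\le\eps$. Periodicity is part of Proposition \ref{prop}.
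\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
The functions $u=u_\mu$ and $\bar u$ are $\rho$-Lipschitz, with $0\le\bar u\le\rho\ell$ and
$|u-\bar u|\le e_\mu$ on $\RR$. This gives the $C^{0,1}$ bound. It also shows that the $\alpha$-H\"older
seminorm of $u-\bar u$ is at most $(2\rho)^\alpha(2e_\mu)^{1-\alpha}$, which tends to zero. The convergence
in $H^1_{\rm loc}(\RR)$ and in $W^{2,\infty}(I_i^+)$ is contained in \eqref{close} and \eqref{neg}.

Now let $d>0$ and $t\in[\tau_i+d,\sigma_{i+1}-d]$. Convexity and \eqref{neg} give $|\dot u(t)|\le e_\mu/d$.
If $\dot u(t)\ge0$, then $u\ge u(t)$ on $[t,\sigma_{i+1}]$, and Taylor's formula yields
\[
e_\mu\ge u(\sigma_{i+1})\ge\mu\,u(t)^3\int_{\sigma_{i+1}-d}^{\sigma_{i+1}}(\sigma_{i+1}-\xi)\,a^-(\xi)\,d\xi .
\]
The integral is positive by \eqref{ends}. If $\dot u(t)<0$, the symmetric estimate holds at $\tau_i$. In both
cases $\mu u(t)^3\le Ce_\mu$, with $C$ depending only on $a$ and $d$. Hence $\ddot u=\mu a^-u^3\to0$ in
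$L^\infty(\tau_i+d,\sigma_{i+1}-d)$.
\end{proof}

\begin{remark}
Two of the extensions discussed at the end of \cite{BBV} follow from the same argument.

\textbf{Multiplicity of $T$-periodic solutions.} By \eqref{close}, distinct $T$-periodic profiles give
distinct solutions when $\mu$ is large. Equation \eqref{eq} then has at least
$\prod_{i=1}^n(1+\#\cK_i^+)-1\ge2^n-1$ positive $T$-periodic solutions.

\textbf{Sign-changing solutions.} Proposition \ref{prop}, without positivity, also holds for profiles with
$\bar u|_{I_i^+}\in\cK_i^+\cup(-\cK_i^+)\cup\{0\}$. Replace $(u^+)^3$ by $u^3$ in \eqref{mod}, and consider
$U_i$ only on $[\sigma_i,\sigma_{i+1}]$, where it exists if $\delta$ and $\eta$ are small. For $w\ne0$,
\eqref{sign} is now immediate from Lemma \ref{lem:odd} and oddness. Steps 1 and 2 are unchanged, and the
convexity of $|u|$ on $I_i^-$ removes the remaining truncation.
\end{remark}

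\end{document}
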